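# Optimal Ratio and Running Time for Non-Monotone Submodular Maximization over Small Subsets

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic $(1-1/e)$-approximation for maximizing a nonnegative, possibly non-monotone, submodular function over sets of size at most $k$. It runs in time $2^{O(k)}n$. The constant $1-1/e$ and the single-exponential dependence on $k$ are both optimal.

For a matroid of rank $k$, we show that the optimal parameter dependence for ratio $1-1/e-\varepsilon$ is $\min\{k,1/\varepsilon\}^{\Theta(k)}$, for all small $\varepsilon\ge0$. This separates cardinality constraints from partition matroids with two parts.

Finally, ratio $1-1/e$ is achievable in fixed-parameter time under a $p$-matchoid constraint, a knapsack constraint and an exact size constraint together. The ratio does not depend on $p$.

## 1. Introduction

Let $f:2^N\to\mathbb R_{\ge0}$ be submodular, with $|N|=n$. We do not assume that $f$ is monotone. Functions are given by value oracles and matroids by independence oracles. Running time counts oracle calls and real arithmetic operations. An algorithm is *fixed-parameter tractable* (FPT) if it runs in time $h(k)\,n^{O(1)}$, where $k$ bounds the solution size. Throughout, $\rho=1-1/e$.

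### Previous results

Under a cardinality or matroid constraint, polynomial time allows ratio $0.401$ [BF] but not $1/2$ [OV]. Rubinstein and Zhao [RZ] obtained ratio $0.539$ for a cardinality constraint in time $2^{\tilde O(k)}n$.

The best previous result is due to Nematollahi, Vladu and Zhao [NVZ]. They gave a randomized $(\rho-\varepsilon)$-approximation for any matroid of rank $k$, in time $2^{\tilde O(k/\mathrm{poly}(\varepsilon))}n$.

Two lower bounds are known for a cardinality constraint.

* Even for monotone functions, no FPT algorithm achieves a constant ratio above $\rho$. For each fixed $k$, the best guarantee possible with $O(n)$ queries is $1-(1-1/k)^k$ [NW].
* Any constant ratio above $1/2$ requires $2^{\Omega(k)}$ queries, already when $n=k$ [FMV].

For intersections of $p$ matroids, the best parameterized ratio we know of is $1/2-\varepsilon$, from the exponential-memory streaming algorithm of [FNSZ]. Polynomial time gives $(2-o(1))/p$ for monotone functions [ST]. Linear objectives over $p$-matchoids can be optimized exactly in FPT time [HW]. For non-monotone functions over the bases of one matroid, no constant ratio is possible in polynomial time [V].

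### New results

**Theorem 1 (cardinality).** For $k\ge2$ and $0<\eta\le1$, a deterministic algorithm achieves ratio $1-(1-1/k)^k-\eta$ for $\max\{f(S):|S|\le k\}$ in time $2^{O(k)}n/\eta$. In particular, a ratio strictly greater than $1-1/e$ is achievable in time $2^{O(k)}n$.

Compared with [NVZ], this removes the loss of $\varepsilon$, the randomness, and every factor in the exponent other than $k$. For each fixed $k$, it comes arbitrarily close to the threshold of [NW] for monotone functions.

**Theorem 2 (matroids).** For a matroid of rank at most $k$ and $0<\varepsilon\le1$, deterministic algorithms achieve

* ratio $\rho-\varepsilon$ in time $(C/\varepsilon)^{k+3}n$, and
* ratio $\rho$ in time $(Ck)^{k+3}n^2$,

where $C$ is an absolute constant.

**Theorem 3 (matching lower bound).** There are constants $c,\varepsilon_0,k_0>0$ with the following property. For all $k\ge k_0$ and $0\le\varepsilon\le\varepsilon_0$, there is a partition matroid with two parts, rank at most $k$, and $n=2^{O(\sqrt k\log k)}$ elements, on which every randomized algorithm with expected ratio $\rho-\varepsilon$ makes at least $\min\{k,1/\varepsilon\}^{ck}$ value queries in the worst case. Here $1/0=\infty$.

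Since $n=2^{o(k)}$, a factor polynomial in $n$ cannot absorb this bound. The optimal parameter dependence for matroids is therefore $\min\{k,1/\varepsilon\}^{\Theta(k)}$. Ratio exactly $\rho$ costs $2^{\Theta(k)}$ under one cardinality constraint and $k^{\Theta(k)}$ under two disjoint ones.

A *$p$-matchoid* is a collection of matroids $M_j$ on sets $N_j\subseteq N$, where each element belongs to at most $p$ of the $N_j$. Each element comes with the list of these indices. A set $S$ is independent if $S\cap N_j$ is independent in $M_j$ for every $j$. Examples include matchings and intersections of $p$ matroids.

**Theorem 4 (general constraints).** Given a $p$-matchoid, element costs, a budget and an integer $k\ge1$, call a set *feasible* if it is independent, is within budget, and has exactly $k$ elements. A deterministic algorithm running in time $2^{\mathrm{poly}(k,p)}n^2$ finds a $\rho$-approximation to the best feasible set, whenever a feasible set exists.

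Trying every size handles the constraint $|S|\le k$. The theorem also covers matroid bases and common bases. Its ratio is optimal by [NW].

### Techniques and credit

Running greedy repeatedly on disjoint sets appears in [GRST, RZ]. Guessing the optimal elements among those found, and then recursing, comes from [RZ, NVZ].

The new point in Theorem 1 is that either greedy already succeeds, or the optimal elements it found have large value per element. This lets us guess very few elements in the early stages, when the candidate pool is large.

Theorem 2 uses the local-search potential of Filmus and Ward [FW]. Theorem 3 couples two hidden-set functions in the style of [NW, V]. Theorem 4 combines continuous greedy [CCPV, BV] with a robust version of the representative sets of [HW], built by a rule resembling sunflower kernelization. We have not optimized the constants in the exponents.

## 2. Preliminaries

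Write $f(A\mid B)=f(A\cup B)-f(B)$, and $A+a$ for $A\cup\{a\}$. We use four standard facts.

**(F1)** $f(A\cup B)\le f(A)+f(B)$, by submodularity and nonnegativity.

**(F2)** If $A_1,\dots,A_m$ are pairwise disjoint, then $\sum_i f(A_i\mid B)\ge f(\bigcup_iA_i\mid B)\ge-f(B)$. Consequently,
$$\frac1m\sum_i f(B\cup A_i)\ge\Big(1-\frac1m\Big)f(B),\qquad \sum_{a\in N}\max\{0,-f(a\mid B)\}\le f(B).$$

**(F3)** If $P\ne\emptyset$ is disjoint from $Z$ and $0\le t\le|P|$ is an integer, some $t$-element set $Q\subseteq P$ has $f(Q\mid Z)\ge\frac{t}{|P|}f(P\mid Z)$. To see this, write $f(P\mid Z)$ as a sum of successive marginals and keep the elements with the $t$ largest terms.

**(F4)** For reals $0<q\le h$, a set of size at most $h$ has at most $(eh/q)^q$ subsets of size at most $q$.

Each of our algorithms *records* some feasible sets and returns the best one. We write $O$ for an optimal solution.

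In Sections 3 and 4 we may assume $f(O)>0$. The algorithms are invariant under scaling, so the analysis takes $f(O)=1$. If $O$ is partitioned into $Z,P,L$, then
$$\Big(1-\frac1m\Big)f(Z\cup L)\ \ge\ 1-f(P\mid Z)-\frac1m. \tag{1}$$
Indeed, $f(Z\cup L)\le1$ by optimality, and $1-f(Z\cup L)=f(P\mid Z\cup L)\le f(P\mid Z)$.

## 3. Cardinality constraints: proof of Theorem 1

Let $\mu=(1-1/k)^k$. This quantity increases with $k$, so $\mu\ge1/4$.

### The subroutine

**Greedy$(Z,m)$.** Put $b=k-|Z|$. For $i=1,\dots,m$, start with $A_i=\emptyset$ and perform $b$ steps.

Each step considers the elements outside $Z\cup A_1\cup\dots\cup A_i$ and adds to $A_i$ one that maximizes $f(a\mid Z\cup A_i)$. If none has a positive marginal, the step does nothing.

Record every $Z\cup A_i$ and return the pool $H=\bigcup_iA_i$.

**Lemma 5.** Suppose $Z\subseteq O$ and every set recorded by Greedy$(Z,m)$ has value less than $1-\mu-\eta$. Let $P=O\cap H$. Then
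$$f(P\mid Z)>\eta+\frac{f(Z)}4+\frac{|P|}{32k}-\frac1m .$$

*Proof.* Put $z=f(Z)$, $s=|P|$, $L=O\setminus(Z\cup H)$, $\ell=|L|$ and $W=(1-1/m)f(Z\cup L)$. Let $V_t$ be the average value of the $m$ runs after $t$ steps. Then $z=V_0\le V_b<1-\mu-\eta$.

Every element of $L$ is available in every step. So, in a run whose current set is $Z\cup A$, the gain of the next step multiplied by $\ell$ is at least
$$\sum_{o\in L}f(o\mid Z\cup A)\ge f(Z\cup L\cup A)-f(Z\cup A).$$
Averaging over the runs and using (F2) gives
$$\ell\,(V_{t+1}-V_t)\ge W-V_t. \tag{2}$$

Let $\lambda=\mu\,(1-\frac{s}{2k})$. We claim that
$$V_b\ge(1-\lambda)W+\lambda z. \tag{3}$$
This is immediate if $W\le z$. Otherwise $\ell\ge1$, and (2) gives $W-V_b\le(1-1/\ell)^b(W-z)$. Since $b\ge\ell+s$ and $\ell,s\le k$,
$$(1-1/\ell)^b\le(1-1/\ell)^\ell(1-1/k)^s\le\mu e^{-s/k}\le\lambda .$$
This proves (3).

Combining (1), (3) and $V_b<1-\mu-\eta$ yields
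$$(1-\lambda)\Big(f(P\mid Z)+\frac1m\Big)>\eta+\mu-\lambda+\lambda z=\eta+\mu z+\mu(1-z)\frac{s}{2k}.$$
The lemma follows because $1-z>\mu\ge1/4$ and $0<1-\lambda\le1$. ∎

### The algorithm

The algorithm explores a tree whose nodes are labelled by sets $Z$. For $j\ge1$, let $q_j=(9/8)^{j-1}$.

* The root, at level $0$, runs Greedy$(\emptyset,\lceil1/\eta\rceil)$. It has a child $\{a\}$ for each $a\in H$.
* A node $Z$ at level $j\ge1$ with $q_j<32k$ runs Greedy$(Z,\lceil256k/q_j\rceil)$. It has a child $Z\cup Q$ for each $Q\subseteq H$ with $|Q|\le q_j$ and $|Z\cup Q|\le k$.
* A node $Z$ at level $j$ with $q_j\ge32k$ is a leaf and records $Z$.

**Approximation ratio.** Suppose every recorded set has value less than $1-\mu-\eta$. We show that each level $j\ge1$, down to the first with $q_j\ge32k$, contains a node $Z\subseteq O$ with $f(Z)\ge q_j/(32k)$. The last such node records a set of value at least $1$, a contradiction.

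At the root, Lemma 5 gives $f(P\mid\emptyset)>|P|/(32k)$. Thus $P\neq\emptyset$, and (F3) gives $a\in P$ with $f(\{a\})\ge1/(32k)$. This settles level $1$.

Now take such a node $Z$ at level $j$, with $q=q_j<32k$. Lemma 5 gives
$$32k\,f(P\mid Z)>\frac q4+|P|-\frac q8=\frac q8+|P|,$$
so $P\ne\emptyset$. Apply (F3) with $t=\min\{|P|,\lceil q/8\rceil\}$, which is at most $q$ because $q\ge1$. The resulting set $Q$ satisfies
$$32k\,f(Q\mid Z)\ge\frac{t}{|P|}\Big(\frac q8+|P|\Big)\ge\frac q8,$$
where the last inequality holds for both possible values of $t$. Hence the child $Z\cup Q\subseteq O$ has value at least $q_{j+1}/(32k)$.

**Running time.** At a non-root node with $q=q_j<32k$, the pool has size at most $k(256k/q+1)\le(32k)^2/q$. By (F4), the logarithm of its number of children is at most
$$q\Big(1+2\ln\frac{32k}{q}\Big)\le4\sqrt{32kq}.$$
Here we used $1+2\ln y\le4\sqrt y$.

The $q_j$ grow geometrically, so the sum of these bounds over all levels is $O(k)$. There are $O(\log k)$ levels, and the root has $O(k/\eta)$ children. The tree therefore has $2^{O(k)}/\eta$ nodes. Greedy takes time $\mathrm{poly}(k)\,n/\eta$ at the root and $\mathrm{poly}(k)\,n$ elsewhere. The total is $2^{O(k)}n/\eta$.

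Finally, $\mu\le e^{-1-1/(2k)}<1/e-1/(11k)$. Taking $\eta=1/(11k)$ gives a ratio greater than $\rho$ in time $2^{O(k)}n$. ∎

## 4. Matroids: proof of Theorem 2

Let $M$ be the matroid, and let $v$ be the largest value of an independent set of size at most one. By (F1), $0<v\le f(O)=1$. Put $\theta=\varepsilon v/(40k)$.

### The subroutine

Fix an independent set $Z$ and let $g(A)=f(Z\cup A)$ for $A\subseteq N\setminus Z$. Let $A(t)$ contain each element of $A$ independently with probability $t$. Following [FW], define
$$G(A)=\int_0^1e^{t-1}\,\frac{\mathbb E\,g(A(t))-g(\emptyset)}{t}\,dt .$$
For $a\notin A$,
$$G(a\mid A)=\int_0^1e^{t-1}\,\mathbb E\,g(a\mid A(t))\,dt. \tag{4}$$
Thus $G$ is submodular, $G(\emptyset)=0$, and $G(A)\le kv$ whenever $Z\cup A$ is independent.

For such $A$, the value $G(A)$ is a linear combination of at most $2^k$ values of $f$. Integration by parts computes each coefficient in the form $\alpha+\beta/e$ with integers $\alpha,\beta$. So $G(A)$ can be evaluated in time $2^k\mathrm{poly}(k)$.

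**Local$(Z,m)$.** For $i=1,\dots,m$, start with $A_i=\emptyset$. Add, delete or swap one element as long as some such move increases $G(A_i)$ by more than $\theta$. Moves must keep $Z\cup A_i$ independent and keep $A_i$ disjoint from $Z\cup A_1\cup\dots\cup A_{i-1}$. Record every $Z\cup A_i$ and return $H=\bigcup_iA_i$.

Each run makes at most $kv/\theta=40k/\varepsilon$ moves.

**Lemma 6.** If $Z\subseteq O$ and $P=O\cap H$, then Local$(Z,m)$ records a set of value at least
$$\frac{f(Z)}e+\rho\Big(1-f(P\mid Z)-\frac1m\Big)-\frac{\varepsilon}{20}.$$

*Proof.* Let $L=O\setminus(Z\cup H)$ and fix $A=A_i$. The sets $A$ and $L$ are disjoint and independent in the contraction $M/Z$. Let $L'$ consist of the elements of $L$ spanned by $A$ in $M/Z$.

For $o\in L'$, let $C_o\subseteq A$ be its fundamental circuit with $o$ removed. Every $K\subseteq L'$ is independent and spanned by $\bigcup_{o\in K}C_o$, so this union has at least $|K|$ elements. Hall's theorem gives an injection $\pi:L'\to A$ such that each $A-\pi(o)+o$ is independent in $M/Z$.

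Local optimality and submodularity give three bounds:

* $G(o\mid A)\le G(o\mid A-\pi(o))\le G(\pi(o)\mid A-\pi(o))+\theta$ for $o\in L'$;
* $G(o\mid A)\le\theta$ for $o\in L\setminus L'$;
* $G(a\mid A-a)\ge-\theta$ for $a\in A$.

Therefore
$$\sum_{o\in L}G(o\mid A)\le\sum_{a\in A}G(a\mid A-a)+2k\theta .$$

Let $F(t)=\mathbb E\,g(A(t))$. By (4), the sum on the right equals $\int_0^1e^{t-1}F'(t)\,dt$. The sum on the left is at least $\int_0^1e^{t-1}\big(\mathbb E\,g(L\cup A(t))-F(t)\big)dt$. Since $2k\theta\le\varepsilon/20$,
$$g(A)-\frac{g(\emptyset)}e=\int_0^1e^{t-1}\big(F'(t)+F(t)\big)dt\ge\int_0^1e^{t-1}\,\mathbb E\,g(L\cup A(t))\,dt-\frac\varepsilon{20}.$$
By (F2), the average of the last integral over the $m$ runs is at least $\rho(1-1/m)g(L)$. Now apply (1). ∎

### The algorithm

In this section let $q_j=\varepsilon(5/4)^j$ for $j\ge0$. We explore a tree whose root, at level $0$, is an independent set $Z_0$. Every node records its own set.

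A node $Z$ at level $j$ with $q_j\le1$ runs Local$(Z,m_j)$, where $m_j=\lceil4/q_j\rceil$. It has a child $Z\cup Q$ for each $Q\subseteq H$ such that $Z\cup Q$ is independent. Nodes with $q_j>1$ are leaves.

**Claim.** If $Z_0\subseteq O$, $\sigma\ge0$ and $f(Z_0)+\sigma\ge\varepsilon$, then some recorded set has value at least $\rho-\sigma$.

*Proof.* Suppose not. Consider a node $Z\subseteq O$ at a level $j$ with $q_j\le1$ and $f(Z)+\sigma\ge q_j$. The root is such a node. Lemma 6 gives
$$\rho\Big(f(P\mid Z)+\frac1{m_j}\Big)>\frac{f(Z)}e+\sigma-\frac\varepsilon{20}\ge\Big(\frac1e-\frac1{20}\Big)q_j>\frac{\rho\, q_j}2 .$$
Thus $f(P\mid Z)>q_j/4$, and the child $Z\cup P\subseteq O$ satisfies $f(Z\cup P)+\sigma\ge q_{j+1}$. Continuing, we reach a leaf of value greater than $1-\sigma$, a contradiction. ∎

**Running time.** Along any path, the pools have total size at most $\sum_jkm_j\le\sum_j5k/q_j\le25k/\varepsilon$. A node is determined by its level and by the positions, in the successive pools, of its at most $k$ chosen elements.

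By (F4), there are $O(1+\log(1/\varepsilon))\cdot(25e/\varepsilon)^k$ nodes. Each call to Local takes time $2^k\mathrm{poly}(k)\,n/\varepsilon^2$. One tree therefore takes time $(C/\varepsilon)^{k+3}n$.

For ratio $\rho-\varepsilon$, take $Z_0=\emptyset$ and $\sigma=\varepsilon$.

For ratio $\rho$, take $\varepsilon=1/k$, record $\emptyset$, and try every independent singleton as $Z_0$. If $O\ne\emptyset$, then by (F1) some singleton in $O$ has value at least $1/k$. The claim applies to it with $\sigma=0$. ∎

## 5. The lower bound: proof of Theorem 3

The instance has two parts. The first carries almost all the value, but is so large that only a $\rho$ fraction of that value can be found. The second carries a small bonus. Collecting enough of the bonus without damaging the first part requires finding a substantial piece of a hidden set.

### A hidden-set function

Let $0<\delta<1/e$, let $U$ have $dr$ elements, and let $P\subseteq U$ have $r$ elements. Define
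$$\varphi(y)=\begin{cases}e^{-y},&0\le y\le\delta,\\ e^{-\delta}(1+\delta-y),&\delta\le y\le1.\end{cases}$$
For $S\subseteq U$, let
$$g(S)=\min\big\{1-\delta,\ 1-e^{-|S\setminus P|/r}\,\varphi(|S\cap P|/r)\big\},\qquad \bar g(S)=\min\big\{1-\delta,\ 1-e^{-|S|/r}\big\}.$$

**Lemma 7.** Both $g$ and $\bar g$ are monotone and submodular, vanish at $\emptyset$, and have marginals at most $1/r$. Also $g(P)=1-\delta$. If $\beta:=e\ln(1/\delta)/(\delta d)\le1$, then for each fixed $S$ and uniformly random $P$,
$$\Pr[g(S)\ne\bar g(S)]\le\beta^{\delta r}.$$

*Proof.* The function $\varphi$ is positive, decreasing, convex and $1$-Lipschitz, and $\varphi(y)\le e^{-y}$.

Put $t=|S\setminus P|/r$ and $y=|S\cap P|/r$. Before truncation at $1-\delta$, the marginals of $g$ are
$$(1-e^{-1/r})e^{-t}\varphi(y)\quad\text{and}\quad e^{-t}\big(\varphi(y)-\varphi(y+1/r)\big),$$
for elements outside and inside $P$ respectively. Both lie in $[0,1/r]$ and are nonincreasing in $t$ and $y$. Truncation preserves monotone submodularity and the bound on marginals. The same argument applies to $\bar g$. Since $\varphi(1)\le\delta$, we have $g(P)=1-\delta$.

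If $|S\cap P|\le\delta r$, the two functions agree on $S$. If $|S|\ge r\ln(1/\delta)$, both equal $1-\delta$. For smaller $S$, put $a=\lceil\delta r\rceil$. Then
$$\Pr[|S\cap P|\ge a]\le\binom ra\Big(\frac{|S|}{dr}\Big)^a\le\beta^a\le\beta^{\delta r}.\qquad∎$$

### The instance

Set $r=\lfloor k/2\rfloor$ and $D=\lfloor\min\{\sqrt k,\,1/(100\varepsilon)\}\rfloor$. By the choice of $k_0$ and $\varepsilon_0$, we may assume that $D$ exceeds any required absolute constant and that $D\ge\min\{k,1/\varepsilon\}^{1/3}$.

Take functions $g_1,g_2$ as above on disjoint sets $U_1,U_2$, with independent uniformly random hidden sets $P_1,P_2$ and parameters
$$(\delta_1,d_1)=\Big(\frac1{100D},\,D^{3D}\Big),\qquad(\delta_2,d_2)=\Big(\frac1{20},\,D\Big).$$
The matroid allows at most $r$ elements from each of $U_1$ and $U_2$. It has $n=r(D^{3D}+D)=2^{O(\sqrt k\log k)}$ elements.

For $A\subseteq U_1$ and $B\subseteq U_2$, write $x=|B|/r$ and define
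$$h(B)=1-\frac{x-g_2(B)}D,\qquad f(A\cup B)=g_1(A)\,h(B)+\frac{x}{4D}.$$

The function $h$ is submodular. It is nonincreasing because the marginals of $g_2$ are at most $1/r$. It lies in $[0,1]$ because $h(\emptyset)=1$ and $x\le D$.

The marginals of the product $g_1h$ are $g_1(a\mid A)h(B)$ and $g_1(A)h(b\mid B)$. The first is a product of two nonnegative nonincreasing quantities. The second is minus a product of two nonnegative nondecreasing quantities. So $f$ is nonnegative and submodular.

Define $\bar f$ in the same way from $\bar g_1,\bar g_2$. It is also nonnegative and submodular, and it does not depend on $P_1,P_2$.

**The gap.** The optimum of $f$ is at least
$$f(P_1\cup P_2)=\Big(1-\frac1{100D}\Big)\Big(1-\frac1{20D}\Big)+\frac1{4D}\ge1+\frac{0.19}D. \tag{5}$$
On a feasible set we have $\bar g_1(A)\le\rho$ and $x\le1$, so $x-\bar g_2(B)=x-1+e^{-x}\ge x^2/3$. Hence
$$\bar f(A\cup B)\le\rho+\frac1D\Big(\frac x4-\frac{\rho x^2}3\Big)\le\rho+\frac{3}{64\rho D}\le\rho+\frac{0.075}D. \tag{6}$$

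**Indistinguishability.** For large $D$, the parameters in Lemma 7 satisfy $\beta_1\le D^{-5D/2}$ and $\beta_2\le D^{-1/2}$. So $f$ and $\bar f$ differ on any fixed set with probability at most $2D^{-r/40}$.

Suppose an algorithm makes at most $Q$ queries, where $Q+1\le D^{r/40-1}/200$. Fix its random bits and run it on $\bar f$. With probability at least $1-1/(100D)$, the function $f$ agrees with $\bar f$ on all the queries and on the output. In that event the algorithm behaves identically on $f$.

Every feasible set has $f$-value at most $2$. By (6), the expected value of the output is therefore at most $\rho+0.095/D$.

On the other hand, $\varepsilon\le1/(100D)$. By (5), ratio $\rho-\varepsilon$ requires expected value at least
$$(\rho-\varepsilon)\Big(1+\frac{0.19}D\Big)\ge\rho+\frac{0.108}D.$$
So any algorithm with this ratio has $Q+1>D^{r/40-1}/200$. This gives $Q\ge\min\{k,1/\varepsilon\}^{ck}$ for an absolute constant $c>0$. ∎

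## 6. General constraints: proof of Theorem 4

We build a table with one column for each unknown optimal element, so that *every* choice of one entry per column is feasible. Rounding then loses nothing, which is why the ratio does not depend on $p$.

Delete every element that is a loop in some $M_j$, and truncate each $M_j$ to rank at most $k$. This does not change the feasible sets. Sort $N$ by cost once.

### Lists with many replacements

Recall that a *flat* of a matroid is a set equal to its own span.

**Lemma 8.** Let $m\ge2$ be an integer and $U\subseteq N$. In time $m^{O(p^2k^2)}n$, one can compute a list $\Lambda(U)\subseteq U$ of size at most $m^{pk+1}$ with the following property. For each $o\in U\setminus\Lambda(U)$ there is $R\subseteq\Lambda(U)$ such that:

1. $|R|\ge m$, and no element of $R$ costs more than $o$;
2. $|R\cap F|\le|R|/m$ for every $j$ and every flat $F$ of $M_j$ with $o\notin F$.

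*Proof.* A *cell* consists of an index set $J$ and a flat $F_j$ of $M_j$ for each $j\in J$. Its *members* are the elements of $\bigcap_{j\in J}F_j$, or all of $N$ if $J=\emptyset$. Its *depth* is
$$d=\sum_{j\in J}\big(k+1-\operatorname{rank}_j(F_j)\big),$$
and its *capacity* is $m^{pk+1-d}$. If a cell has a member, then $|J|\le p$ and all its flats have positive rank. Its capacity is then an integer at least $m$.

Scan $U$ in nondecreasing order of cost. Call a cell *full* if the number of its members already on the list equals its capacity. Add the current element to the list unless it belongs to a full cell. No capacity is ever exceeded, so the cell with $J=\emptyset$ bounds the size of the list.

If $o$ is rejected, take a full cell containing it, and let $R$ be its listed members at that time. Property 1 is immediate.

For property 2, let $F$ be a flat of $M_j$ that misses $o$. If $j\notin J$, add $j$ and $F$ to the cell. If $j\in J$, replace $F_j$ by $F_j\cap F$, which is a proper subflat and so has smaller rank. In either case the depth increases. The new cell contains $R\cap F$ and has capacity at most $|R|/m$.

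It remains to implement the scan. In a full cell, each $F_j$ is spanned by the listed members of the cell. Otherwise, replacing $F_j$ by their span would give a deeper cell that exceeds its capacity.

To test an element, it therefore suffices to enumerate the subsets $J$ of its at most $p$ matroids and, for each $j\in J$, a spanning set of at most $k$ listed elements. Enumerating these cells and counting their listed members takes time $m^{O(p^2k^2)}$. ∎

### The algorithm

Set $T=10k$ and $m=8pkT^{k+1}$. The algorithm calls Explore$(\{a\})$ for every $a\in N$.

**Explore$(Z)$.** If $|Z|=k$, record $Z$ if it is feasible, and return. Otherwise put $b=k-|Z|$ and $z=f(Z)$.

We consider tables with $T$ rows and $b$ columns, filled row by row with elements of $N\setminus Z$. Let $\tau_1,\dots,\tau_b$ be independent uniformly random rows. For a partly filled table, let $X$ consist of $Z$ and the entries at those positions $(\tau_i,i)$ that are filled. Define $X_{-i}$ in the same way, but ignoring column $i$.

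Starting from the empty table, proceed as follows.

1. If the next empty position is $(t,i)$, compute $w(a)=\mathbb E\,f(a\mid X_{-i})$ for all $a\notin Z$.
2. Let $\Gamma=\{jz/T:j=0,\dots,kT\}$. Put $U_0=N\setminus Z$, and put $U_u=\{a\notin Z:w(a)\ge u\}$ for positive $u\in\Gamma$. Branch on placing each element of $\bigcup_{u\in\Gamma}\Lambda(U_u)$ at $(t,i)$, and continue with the next position.
3. For each complete table, record all feasible outcomes of $X$.

Finally, call Explore$(Z+a)$ for every element $a$ that appeared in any of these lists.

**Running time.** Each expectation has at most $T^k$ outcomes and is computed exactly. The tree of tables has depth at most $kT$ and branching at most $(kT+1)m^{pk+1}=2^{\mathrm{poly}(k,p)}$. Each call therefore makes $2^{\mathrm{poly}(k,p)}$ recursive calls, and the recursion has depth at most $k$. The total time over the $n$ initial calls is $2^{\mathrm{poly}(k,p)}n^2$.

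### Choosing the call to analyze

There is an element $o_0\in O$ such that
$$f(Z)\ge f(O)/k\qquad\text{whenever }o_0\in Z\subseteq O. \tag{7}$$
Otherwise $O$ would be a union of $k$ sets, each of value less than $f(O)/k$, contradicting (F1).

Take an inclusion-maximal $Z$ with $o_0\in Z\subseteq O$ for which Explore$(Z)$ is called. If $Z=O$, we are done. Otherwise write $O\setminus Z=\{o_1,\dots,o_b\}$. By maximality, no $o_i$ appears in any list of this call, and hence none appears in any of its tables.

### Choosing a branch

Given a table and a choice of rows $\tau$, the *hybrid* consists of $Z$ and one element for each column $i$. That element is the entry at $(\tau_i,i)$ if this position is filled, and $o_i$ otherwise. We maintain the following invariant, which holds for the empty table.

> Every hybrid consists of $k$ distinct elements and is independent. Every entry in column $i$ costs at most as much as $o_i$.

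Suppose the next position is $(t,i)$. Let $u$ be the largest point of $\Gamma$ not exceeding $\max\{0,w(o_i)\}$. Then $o_i\in U_u\setminus\Lambda(U_u)$, so Lemma 8 gives a set $R$ for $o_i$.

We claim that some $a\in R$ preserves the invariant and satisfies
$$\mathbb E\,f(a\mid X_{-i})\ge-\frac4m\,\mathbb E\,f(X_{-i}),\qquad \mathbb E\,f(a\mid X_{-i}\cup O)\ge-\frac4m\,\mathbb E\,f(X_{-i}\cup O). \tag{8}$$

By the second inequality of (F2), each inequality in (8) fails for at most $m/4\le|R|/4$ elements. All elements of $R$ satisfy the cost condition.

A hybrid changes only if $\tau_i=t$. It then changes from $Y+o_i$ to $Y+a$, where $|Y|=k-1$. This preserves the invariant unless $a\in Y$, or $a$ lies in the span of $Y\cap N_j$ in $M_j$ for one of the at most $pk$ indices $j$ with $Y\cap N_j\ne\emptyset$.

None of these flats contains $o_i$, because $Y+o_i$ is independent. By Lemma 8, each hybrid excludes at most a $(p+1)k/m$ fraction of $R$. Together, the at most $T^k$ hybrids exclude at most a quarter of $R$.

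In total, at most three quarters of $R$ is excluded, which proves the claim. We follow the branch that places such an element $a$.

### The value of the table

Let $\Phi=\mathbb E\,f(X)$ and $\Psi=\mathbb E\,f(X\cup O)$, and use primes for their values after placing $a$.

The set $X$ changes only when $\tau_i=t$, from $X_{-i}$ to $X_{-i}+a$. Since $X_{-i}$ is independent of $\tau_i$,
$$\Phi'=\Phi+\frac{w(a)}T,\qquad\Phi\ge\frac{\mathbb E\,f(X_{-i})}T .$$
The analogous relations hold for $\Psi$. Use $w(a)\ge u$ if $u>0$, the first inequality of (8) if $u=0$, and the second inequality of (8) for $\Psi$. This gives
$$\Phi'\ge\Big(1-\frac4m\Big)\Big(\Phi+\frac uT\Big),\qquad\Psi'\ge\Big(1-\frac4m\Big)\Psi. \tag{9}$$

Let $\Phi_t,\Psi_t$ be the values after row $t$ is complete, and put
$$\kappa=(1-4/m)^{kT}\ge1-\frac1{2T}.$$
Then $\Phi_0=z$ and $\Psi_0=f(O)$. By (9), $\Psi_t\ge\kappa f(O)$ for all $t$.

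Fix a row $t$, and let $w_i$ and $u_i$ be the weights and the threshold used at $(t,i)$. The set $X_{-i}$ used there is contained in the set $X$ at the end of the row, and that set contains none of $o_1,\dots,o_b$. Submodularity gives
$$\sum_iw_i(o_i)\ge\sum_i\mathbb E\,f(o_i\mid X)\ge\Psi_t-\Phi_t\ge\kappa f(O)-\Phi_t .$$

If some $u_i$ equals $kz$, then $\sum_iu_i\ge f(O)$ by (7). Otherwise $u_i\ge w_i(o_i)-z/T$ for every $i$. The $u_i$ are also nonnegative. In all cases,
$$\sum_iu_i\ge W-\Phi_t,\qquad\text{where }W=\max\{0,\ \kappa f(O)-z/10\}.$$

Applying (9) along the row gives $\Phi_t\ge\kappa^{1/T}\big(\Phi_{t-1}+\frac1T\sum_iu_i\big)$. Hence
$$\Big(1+\frac1T\Big)\Phi_t\ge\kappa^{1/T}\Big(\Phi_{t-1}+\frac WT\Big).$$
By induction on $t$,
$$\Phi_T\ge\kappa\big(\lambda z+(1-\lambda)W\big),\qquad\text{where }\lambda=(1+1/T)^{-T}\in\Big[\frac1e,\ \frac1e+\frac1T\Big].$$
Since $\kappa\ge0.95$ and $\kappa^2\ge1-1/T$,
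$$\Phi_T\ge\frac{\kappa z}e+\kappa^2\Big(\rho-\frac1T\Big)f(O)-\frac z{10}\ge\rho f(O)+0.24\,z-\frac{2f(O)}T .$$
By (7), $2f(O)/T\le z/5$. Therefore $\Phi_T\ge\rho f(O)$.

The table is now complete, so the invariant says that every outcome of $X$ is feasible. All these outcomes are recorded, and the best has value at least $\Phi_T$. ∎
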